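\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
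\newcommand{\Jn}{J^{\mathrm{new}}}
\newcommand{\Jb}{J^{\flat}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Jacquet--Langlands isogenies over function fields]{Non-cuspidal kernels of Jacquet--Langlands isogenies over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two primes $\pp,\qq$ of $\Fq[T]$, the new quotient of the Drinfeld modular Jacobian $J_0(\pp\qq)$ is isogenous to the Jacobian of the quaternionic modular curve of discriminant $\pp\qq$. When $\deg\pp\leq2$, Papikian and Wei conjectured, after Ogg, that some isogeny has cuspidal kernel. We disprove this conjecture for every $q$. For odd $q$ we give explicit levels at which every isogeny has degree at least $\exp(|\qq|^{1/2-o(1)})$. In the positive direction, we prove for $\deg\pp\leq 2$ that there is always an isogeny of degree prime to the characteristic. Among the maximal ideals of the Hecke algebra with absolutely irreducible Galois representation, we determine exactly those which occur in the kernel of every isogeny.
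\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a product of two distinct prime numbers. Ribet \cite{Rib80} proved that the new quotient of $J_0(N)$ is isogenous over $\Q$ to the Jacobian of the Shimura curve of discriminant $N$. His proof compares Galois representations and does not produce any particular isogeny. When one of the two primes is $2,3,5,7$ or $13$, Ogg \cite{Ogg} predicted from a comparison of component groups that some isogeny has an explicit cuspidal kernel.

\smallskip
This paper deals with the same problem over function fields. Let $q$ be a power of a prime $p$, $A=\Fq[T]$ and $K=\Fq(T)$. Two distinct primes $\pp,\qq$ of $A$ give rise to two abelian varieties over $K$:
\begin{itemize}
\item the new quotient $\Jn$ of the Jacobian of the Drinfeld modular curve $X_0(\pp\qq)$;
\item the Jacobian $J'$ of the modular curve of $\mathcal D$-elliptic sheaves \cite{LRS} attached to a maximal order of the quaternion algebra ramified at $\pp$ and $\qq$.
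\end{itemize}
They are isogenous by the Jacquet--Langlands correspondence and Zarhin's theorem. A $K$-isogeny $\Jn\to J'$ is called a \emph{Jacquet--Langlands isogeny}. The counterpart of Ogg's hypothesis is $\deg\pp\leq2$, which means that $X_0(\pp)$ has genus zero.

\begin{conj}[Papikian--Wei {\cite[Section~9]{PW}}]\label{conj-PW}
If $\deg\pp\leq2$, there is a Jacquet--Langlands isogeny whose kernel lies in the image of the cuspidal divisor group of $J_0(\pp\qq)$.
\end{conj}

Their conjecture also specifies the structure of this kernel. It was first stated for $(\deg\pp,\deg\qq)=(1,2)$ by Papikian \cite{Pap11}, who proved that case for $q=2$. For the same degrees, Papikian and Wei reduced it to two properties of Hecke modules, which they verified by computer in several cases with $q\leq7$.

Over $\Q$, Ribet \cite{RibMult} found that a residual Galois representation can occur twice in the Jacobian of a Shimura curve when a Frobenius element at a prime dividing $N$ acts by a scalar. Klosin and Papikian \cite{KP} used this phenomenon to give numerical counterexamples to Ogg's prediction. Helm \cite{Helm} described the maps between the two Jacobians in terms of character groups, away from Eisenstein ideals and small residue characteristics.

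\smallskip
Our first result settles Conjecture~\ref{conj-PW} in the negative. We write $|\qq|=q^{\deg\qq}$.

\begin{theo}[Corollaries~\ref{coro-odd} and~\ref{coro-even} in the text]\label{th-A}
Conjecture~\ref{conj-PW} is false for every $q$. More precisely:
\begin{enumerate}
\item Let $q$ be odd and $\deg\pp=1$. There are a constant $\kappa=\kappa(q)>0$ and infinitely many primes $\qq$ for which the conjecture fails and every Jacquet--Langlands isogeny $\varphi$ satisfies
\[
\log\deg\varphi\geq\kappa\,\frac{|\qq|^{1/2}}{(\deg\qq)^2}.
\]
\item Let $q$ be even, $\deg\pp\leq2$, and suppose that $|\pp|$ is a square (for instance $\deg\pp=2$). The conjecture fails for infinitely many primes $\qq$.
\end{enumerate}
\end{theo}

By comparison, the order of the cuspidal divisor group, computed in \cite{PW}, is polynomial in $|\qq|$.

Our second result locates the obstruction. Let $\TT$ be the algebra generated by the Hecke operators of index prime to $\pp\qq$. A maximal ideal $\mm$ of $\TT$ not containing $p$ has a two-dimensional Galois representation $\rho_\mm$. We call $\mm$ \emph{irreducible} if $\rho_\mm$ is absolutely irreducible, and \emph{exceptional} if in addition $\rho_\mm$ maps the decomposition group at $\pp$ into $\{\pm1\}$. An isogeny is \emph{prime to $\mm$} if its kernel has trivial $\mm$-torsion subgroup scheme.

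\begin{theo}[Theorem~\ref{th-local} in the text]\label{th-B}
Suppose that $\deg\pp\leq2$. Let $\Sigma$ be a finite set of maximal ideals of $\TT$, each of which contains $p$ or is irreducible. There is a Jacquet--Langlands isogeny prime to every $\mm\in\Sigma$ if and only if no $\mm\in\Sigma$ is exceptional. In particular there is always a Jacquet--Langlands isogeny of degree prime to $p$.
\end{theo}

The proof rests on the equality between the character group of $J'$ at $\qq$ and that of $J_0(\pp\qq)$ at $\pp$. It reduces the problem to comparing the character groups of a single abelian variety at two places, and we do this without any multiplicity one theorem.

At the characteristic, both character groups compute the connected part of the same $p$-divisible group over $\overline K$, so they are isomorphic. This step has no counterpart over $\Q$. Away from the characteristic we follow the ideas of Ribet and Helm: a non-scalar element of the decomposition group identifies the dual of the character group with the multiplicity space of the Tate module. At an exceptional ideal no such identification exists, because the degeneracy maps put a whole copy of $\rho_\mm$ inside the toric part at $\pp$. These arguments are valid in residue characteristics $2$ and $3$, where we apply them.

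Theorem~\ref{th-A} then requires a supply of exceptional ideals. For odd $q$ they come from class groups of quadratic extensions ramified at $\qq$ and $\infty$. We choose $\qq$ in a Kummer tower, in which the primes above $\pp$ generate only a tiny part of the class group. For even $q$ they come from elliptic curves of prime conductor which are supersingular at $\pp$.

We prove nothing about the part of the kernel at Eisenstein ideals of residue characteristic different from $p$, and the special case $(\deg\pp,\deg\qq)=(1,2)$ of the conjecture remains open.

\smallskip
Section~\ref{sec-not} fixes notations. Section~\ref{sec-prelim} collects the facts we need on modular Jacobians and their reduction. Theorem~\ref{th-B} is proved in Section~\ref{sec-local} and Theorem~\ref{th-A} in Section~\ref{sec-exc}. Section~\ref{sec-ex} gives two small counterexamples and some questions.

\section{Notations}\label{sec-not}

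Throughout, $\pp$ and $\qq$ are distinct primes of $A$ with $\deg\pp\leq2$, and $\nn=\pp\qq$. The letter $\fl$ denotes a prime of $A$ not dividing $\nn$, and $\ell$ a prime number. Let $G_K$ be the absolute Galois group of $K$. For a place $v$, let $\F_v$ be its residue field and $I_v\subset D_v\subset G_K$ an inertia and a decomposition group.

Put $J=J_0(\nn)$ and $\Jb=J_0(\qq)$, and recall that $J_0(\pp)=0$. Let $\alpha,\beta:X_0(\nn)\to X_0(\qq)$ be the degeneracy maps. The variety $\Jn$ is the cokernel of $(\alpha^*,\beta^*):(\Jb)^2\to J$. Its dual $B$ is an abelian subvariety of $J$. The letter $\cA$ stands for one of $J$, $\Jb$, $(\Jb)^2$, $\Jn$, $B$, $J'$.

Let $\TT\subset\End_K(J)$ be the ring generated by the operators $T_\fl$. For a maximal ideal $\mm$ of $\TT$, a subscript $\mm$ denotes the $\mm$-adic completion or the $\mm$-primary part. If $\mm$ has residue characteristic $\ell\neq p$, we put $T_\mm\cA=(T_\ell\cA)_\mm$. For a finite set $S$, we write $\Z[S]^0$ for the group of divisors of degree zero on $S$.

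\section{\texorpdfstring{Preliminaries on modular Jacobians over $\Fq(T)$}{Preliminaries on modular Jacobians}}\label{sec-prelim}

\subsection{Hecke operators and isogenies}

The following facts are standard consequences of \cite{Dri,LRS}; see also \cite{GR,PW}.
\begin{itemize}
\item The ring $\TT$ acts on each $\cA$. The variety $\cA$ is semistable, has good reduction outside $\nn\infty$, and $T_\fl=\Frob_\fl+|\fl|\Frob_\fl^{-1}$ on $T_\ell\cA$ for $\ell\neq p$.
\item We have $\TT\otimes\Q=E^\flat\times E$, where $E^\flat$ and $E$ are products of number fields acting faithfully, up to isogeny, on $\Jb$ and $\Jn$. The rational Tate modules of $\Jb$ and $\Jn$ are free of rank two over $E^\flat\otimes\Q_\ell$ and $E\otimes\Q_\ell$, and $\Frob_\fl$ has characteristic polynomial $X^2-T_\fl X+|\fl|$.
\item The varieties $\Jn$, $B$ and $J'$ are $K$-isogenous.
\end{itemize}
By the first property, every $K$-homomorphism between these varieties is $\TT$-linear, and the action of $\TT$ is compatible with duality. We fix an isogeny $\psi_0:J'\to B$.

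Duality exchanges isogenies $\Jn\to J'$ and isogenies $J'\to B$, and replaces the kernel by its Cartier dual. An isogeny is prime to $\mm$ exactly when the $\mm$-primary part of its kernel is trivial, so duality preserves this property. We may therefore work with $H=\Hom_K(J',B)$.

\begin{lemm}\label{lem-approx}
Let $\Sigma$ be a finite set of maximal ideals of $\TT$. Suppose that for each $\mm\in\Sigma$, of residue characteristic $\ell$, some $u_\mm\in H\otimes\Q_\ell$ induces an isomorphism $J'[\ell^\infty]_\mm\to B[\ell^\infty]_\mm$ over $\overline K$. Then there is a Jacquet--Langlands isogeny prime to every $\mm\in\Sigma$.
\end{lemm}

\begin{proof}
Multiply $u_\mm$ by the idempotent of $\TT\otimes\Z_\ell$ attached to $\mm$. It then defines a homomorphism $J'[\ell^\infty]\to B[\ell^\infty]$ over $\overline K$. For large $n$ the element $\ell^nu_\mm$ of $H\otimes\Z_\ell$ kills $J'[\ell^n]$, so $u_\mm\in H\otimes\Z_\ell$. The restriction of $u_\mm$ to $J'[\mm]$ has trivial kernel and depends only on its class in $H/\mm H$. By the Chinese remainder theorem, some $\psi\in H$ has the same class as $u_\mm$ for every $\mm\in\Sigma$. Let $N$ be the product of the residue characteristics. The degree of $\psi+tN\psi_0$ is a non-zero polynomial in $t$, so this map is an isogeny for some $t\in\Z$. Its dual has the required property.
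\end{proof}

\subsection{Galois representations}

For $\mm$ of residue characteristic $\ell\neq p$, let $\rho_\mm:G_K\to\GL_2(\TT/\mm)$ be the semisimple representation in which $\Frob_\fl$ has trace $T_\fl$ and determinant $|\fl|$. All inertia groups act unipotently, by semistability.

\begin{lemm}\label{lem-morita}
Let $\mm$ be irreducible. There are a lift $\rho:G_K\to\GL_2(\TT_\mm)$ of $\rho_\mm$ and $\TT_\mm$-modules $N(\cA)$, functorial in $\cA$, such that
\[
T_\mm\cA=\rho\otimes_{\TT_\mm}N(\cA)=N(\cA)\oplus N(\cA).
\]
Every $\TT[G_K]$-submodule of $\cA[\ell]_\mm$ has the form $W_0\oplus W_0$ with $W_0\subset N(\cA)/\ell N(\cA)$. If it is non-zero, it contains a copy of $\rho_\mm$.
\end{lemm}

\begin{proof}
The Tate modules of $\Jb$ and $\Jn$ give a representation of rank two over $\TT_\mm\otimes\Q$ with traces in $\TT_\mm$. Since $\rho_\mm$ is absolutely irreducible, it has a model $\rho$ over $\TT_\mm$ by \cite[Th\'eor\`eme~2]{Car}. The map $\TT_\mm[G_K]\to M_2(\TT_\mm)$ is onto by Burnside's theorem and Nakayama's lemma. Its kernel kills $T_\mm\cA\otimes\Q$, hence $T_\mm\cA$. Thus $T_\mm\cA$ is an $M_2(\TT_\mm)$-module, and all assertions follow from Morita equivalence.
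\end{proof}

For $\cA=B$ or $J'$, the module $N(\cA)\otimes\Q$ is free of rank one over $E_\mm:=E\otimes_\TT\TT_\mm$. We call $\mm$ \emph{new} if $E_\mm\neq0$.

\begin{lemm}\label{lem-ramified}
If $\mm$ is irreducible, then $\rho_\mm$ is ramified at $\qq$.
\end{lemm}

\begin{proof}
Otherwise $\rho_\mm$ is tame and unramified outside $\pp\infty$, hence outside three geometric points. The image of the geometric fundamental group is then generated by two unipotent matrices $\gamma_1,\gamma_2$ whose product is unipotent. If they had no common fixed line, they could be written as $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ with $ab\neq0$, and their product would have trace $2+ab\neq2$. So the geometric fundamental group has a non-zero invariant vector. Being a normal subgroup, it acts trivially. Then $\rho_\mm$ has cyclic image, a contradiction.
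\end{proof}

\subsection{Character groups}\label{ssec-char}

Let $v\in\{\pp,\qq\}$. We denote by $X_v(\cA)$ the character group of the maximal torus in the geometric special fibre of the N\'eron model at $v$, and by $\Phi_v(\cA)$ the group of components. The group $X_v(\cA)$ is contravariant in $\cA$. We use the following properties \cite{SGA7}.
\begin{itemize}
\item For every $\ell$, including $\ell=p$, the group $\Hom(X_v(\cA),\mu_{\ell^n})$ is functorially a closed subgroup scheme of $\cA[\ell^n]$ over $\overline{K_v}$, called the \emph{toric part}. If the reduction is purely toric, the quotient is \'etale.
\item For $\ell\neq p$, the toric part $\Hom(X_v(\cA),\Z_\ell(1))$ of $T_\ell\cA$ has torsion-free cokernel. It is fixed by $I_v$ and contains $(\sigma-1)T_\ell\cA$ for all $\sigma\in I_v$. Reduction identifies $\cA[\ell]^{I_v}$ with the $\ell$-torsion of the special fibre, and the toric part with that of the torus.
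\item The monodromy pairing $X_v(\cA)\times X_v(\cA^\vee)\to\Z$ is non-degenerate, with cokernel $\Phi_v(\cA)$. A homomorphism and its dual induce adjoint maps.
\end{itemize}

For an ideal $\fa$ prime to $v$, let $S_v(\fa)$ be the set of isomorphism classes of supersingular Drinfeld modules of rank two over $\overline{\F_v}$ with a $\Gamma_0(\fa)$-structure. For $s\in S_v(\fa)$, the group $\Aut(s)$ is $\Fq^\times$ or $\F_{q^2}^\times$. Put $w_s=\#\Aut(s)/(q-1)$ and equip $\Z[S_v(\fa)]$ with the pairing $\langle s,s'\rangle=w_s\delta_{s,s'}$, for which the $T_\fl$ are self-adjoint. If $\{v,v'\}=\{\pp,\qq\}$, the mass formula \cite{Gek91} gives
\begin{equation}\label{eq-mass}
\sum_{s\in S_v(v')}\frac1{w_s}=\frac{(|v|-1)(|v'|+1)}{q^2-1}.
\end{equation}

The reduction of $X_0(\nn)$ at $v$ consists of two copies of $X_0(v')$ crossing at the supersingular points. This has the following consequences, as in the classical case \cite[Section~3]{Rib90}.

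\begin{theo}[Drinfeld, Gekeler; see \cite{Gek86,PW}]\label{th-red}
Let $\{v,v'\}=\{\pp,\qq\}$.
\begin{enumerate}
\item We have $X_v(J)=\Z[S_v(v')]^0$ and $X_\qq(\Jb)=\Z[S_\qq(1)]^0$, compatibly with Hecke operators and pairings. At $\qq$, the maps $\alpha^*,\beta^*$ induce the push-forwards $\alpha_*,\beta_*$ on divisors.
\item The identity component of the special fibre of $J$ at $v$ is an extension of $J_0(v')^2$ by a torus. For $v=\pp$, the composite of $(\alpha^*,\beta^*)$ with the projection to $(\Jb)^2$ is $\left(\begin{smallmatrix}1&V\\V&1\end{smallmatrix}\right)$, where $V$ is the Verschiebung of $\Jb$ over $\F_\pp$.
\item The element $\Frob_\pp$ acts on $X_\pp(J)$ as $-W_\pp$, where $W_\pp$ is the Atkin--Lehner involution.
\end{enumerate}
\end{theo}

In particular $J$ has purely toric reduction at $\qq$, while $B$, $\Jn$ and $J'$ have purely toric reduction at both primes. For the last three varieties, $X_v\otimes\Q$ is a faithful $E$-module of dimension $\dim_\Q E$, so it is free of rank one.

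The next statement comes from Hausberger's analog of the Cherednik--Drinfeld uniformization. The definite quaternion algebra ramified at $\pp$ and $\infty$ has class number one because $\deg\pp\leq2$. Hence the dual graph at $\qq$ of the quaternionic curve has two vertices, joined by one edge of length $w_s$ for each $s\in S_\pp(\qq)$.

\begin{theo}[\cite{Hau}; see \cite{Pap12,PW} and compare {\cite[Section~4]{Rib90}}]\label{th-CD}
There is an isomorphism of $\TT$-modules $X_\qq(J')\simeq\Z[S_\pp(\qq)]^0=X_\pp(J)$ which preserves the pairings.
\end{theo}

We record four consequences. The last two are analogs of results in \cite[Section~3]{Rib90}.

\begin{lemm}\label{lem-char}\
\begin{enumerate}
\item\label{it-B} The map $X_\pp(J)\to X_\pp(B)$ is an isomorphism. Hence $X_\qq(J')\simeq X_\pp(B)$.
\item\label{it-perf} The monodromy pairings of $J$ and $J'$ at $\qq$ are perfect over $\Z_p$.
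\item\label{it-Phi} If $\mm$ is irreducible, then $\Phi_\pp(J)_\mm=0$.
\item\label{it-surj} The map $(\alpha_*,\beta_*):X_\qq(J)\to X_\qq(\Jb)^2$ is surjective.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Both groups are free of rank $\dim B$. The closed immersion $B\to J$ is injective on toric parts, so the map is surjective modulo every prime number.

(2) The discriminant of $\Z[S_v(v')]^0$ is $(\prod_sw_s)(\sum_s1/w_s)$. It is prime to $p$ by \eqref{eq-mass}.

(3) Put $\Lambda=\Z[S_\pp(\qq)]$. Its dual lattice $\Lambda^*$ is spanned by the elements $s/w_s$. Since $\rho_\mm$ is irreducible, some $T_\fl-1-|\fl|$ is not in $\mm$. Thus $X_\pp(J)$ and $\Lambda$ agree at $\mm$, and it suffices to show that $T_\fl$ acts on $\Lambda^*/\Lambda$ as $1+|\fl|$. Let $w_s=q+1$, so that $\F_{q^2}[T]$ acts on $s$. The group $\F_{q^2}^\times/\Fq^\times$ permutes freely those lines in the $\fl$-torsion of $s$ which are not $\F_{q^2}$-stable. The stable lines are the kernels of the elements of norm $\fl$ in $\F_{q^2}[T]$. There are $1+(-1)^{\deg\fl}$ of them, and each has quotient isomorphic to $s$. Therefore $T_\fl s\equiv(1+|\fl|)s$ modulo $(q+1)\Lambda$.

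(4) By strong approximation and $\Pic(A)=0$, any two points of $S_\qq(1)$ are joined by a chain of $\pp$-isogenies of even length. So $X_\qq(\Jb)$ is generated by the differences $\alpha(e)-\alpha(e')$ with $e,e'\in S_\qq(\pp)$ and $\beta(e)=\beta(e')$. The image thus contains $X_\qq(\Jb)\times0$, and by symmetry $0\times X_\qq(\Jb)$.
\end{proof}

\section{Isogenies prime to a maximal ideal}\label{sec-local}

\subsection{\texorpdfstring{Residue characteristic $p$}{Residue characteristic p}}

\begin{prop}\label{prop-p}
Some $u\in H\otimes\Q_p$ induces an isomorphism $J'[p^\infty]\to B[p^\infty]$ over $\overline K$.
\end{prop}

\begin{proof}
Suppose that an abelian variety has purely toric reduction at $v$. Over $\overline K$, its $p$-divisible group is canonically the product of a multiplicative and an \'etale group. After choosing an embedding $\overline K\to\overline{K_v}$, the multiplicative factor becomes the toric part, so its character module is functorially isomorphic to $X_v\otimes\Z_p$. We apply this to $B$ at both $\pp$ and $\qq$. With Lemma~\ref{lem-char}\eqref{it-B}, we obtain $\TT$-linear isomorphisms
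\[
X_\qq(B)\otimes\Z_p\simeq X_\pp(B)\otimes\Z_p\simeq X_\qq(J')\otimes\Z_p.
\]
These modules become free of rank one over $E\otimes\Q_p$ after inverting $p$. So the composite is induced by $u=\psi_0r$ for some $r\in E\otimes\Q_p$. This $u$ is an isomorphism on multiplicative factors.

We claim that the monodromy pairing of $B$ at $\qq$ is perfect over $\Z_p$. Let $i:B\to J$ be the inclusion and $\pi:J\to\Jn$ its dual. The kernel of $\pi$ is an abelian variety, so we have an exact sequence of $p$-divisible groups, and hence of their multiplicative factors. It follows that $\pi^*:X_\qq(\Jn)\to X_\qq(J)$ is injective modulo $p$. Let $y\in X_\qq(\Jn)$ be non-zero modulo $p$. By Lemma~\ref{lem-char}\eqref{it-perf}, there is $x\in X_\qq(J)$ such that
\[
\langle i^*x,y\rangle=\langle x,\pi^*y\rangle\not\equiv0\pmod p.
\]
Since $X_\qq(B)$ and $X_\qq(\Jn)$ have the same rank, the claim follows.

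The pairing of $J'$ at $\qq$ is also perfect over $\Z_p$. By adjunction, $u^\vee$ induces an isomorphism $X_\qq(J'^\vee)\otimes\Z_p\to X_\qq(B^\vee)\otimes\Z_p$. Thus $u^\vee$ is an isomorphism on multiplicative factors, and by Cartier duality $u$ is an isomorphism on \'etale factors.
\end{proof}

\subsection{Non-exceptional ideals}

Let $\mm$ be irreducible, of residue characteristic $\ell$. We write $M_v(\cA)$ for the toric part of $T_\mm\cA$ at $v$. Lemma~\ref{lem-char}\eqref{it-B} gives an isomorphism of $\TT_\mm$-modules
\begin{equation}\label{eq-switch}
M_\pp(B)\simeq M_\qq(J').
\end{equation}
The next lemma adapts Helm's treatment of controllable ideals \cite{Helm}.

\begin{lemm}\label{lem-graph}
Let $\cA$ be $B$ or $J'$, and $v\in\{\pp,\qq\}$. Suppose that $\sigma\in D_v$ has non-scalar image under $\rho_\mm$ and acts on $M_v(\cA)$ as an element $e$ of $\End_K(\cA)\otimes\Z_\ell$. Then $M_v(\cA)\simeq N(\cA)$.
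\end{lemm}

\begin{proof}
The matrix $\rho_\mm(\sigma)$ has a cyclic vector. Lifting it, we get a basis of $\TT_\mm^2$ in which $\rho(\sigma)=\left(\begin{smallmatrix}0&-d\\1&t\end{smallmatrix}\right)$. The endomorphism $e$ acts on $N(\cA)$ by functoriality. An element $(n_1,n_2)$ of $M_v(\cA)$ satisfies $n_1+tn_2=en_2$. So $M_v(\cA)$ is contained in the graph $\{((e-t)n,n)\mid n\in N(\cA)\}$. The two modules have the same rank and $T_\mm\cA/M_v(\cA)$ is torsion-free, so they are equal.
\end{proof}

By Lemma~\ref{lem-ramified}, this applies to $J'$ at $\qq$ with $\sigma\in I_\qq$ and $e=1$. Together with \eqref{eq-switch} it gives, for every irreducible $\mm$,
\begin{equation}\label{eq-key}
N(J')\simeq M_\pp(B).
\end{equation}

\begin{prop}\label{prop-nonexc}
If $\mm$ is irreducible and not exceptional, some $u\in H\otimes\Q_\ell$ induces an isomorphism $T_\mm J'\to T_\mm B$.
\end{prop}

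\begin{proof}
We may assume that $\mm$ is new. By Theorem~\ref{th-red}(3), any $\sigma\in D_\pp$ acts on $M_\pp(B)$ as $\det\rho(\sigma)\cdot(-W_\pp)^j$ with $j\in\{0,1\}$. Note that $\det\rho$ is the cyclotomic character, with values in $\Z_\ell^\times$. The other eigenvalue of $\rho(\sigma)$ is then $\pm1$ in each factor of $E_\mm$. Hence $\rho_\mm(\sigma)$ can only be scalar if it is $\pm1$. As $\mm$ is not exceptional, some $\rho_\mm(\sigma)$ is non-scalar, and Lemma~\ref{lem-graph} gives $M_\pp(B)\simeq N(B)$.

By \eqref{eq-key} we get an isomorphism $N(J')\to N(B)$. Both sides are lattices in free $E_\mm$-modules of rank one, so it is induced by $\psi_0r$ for some $r\in E_\mm$.
\end{proof}

\subsection{Exceptional ideals}

\begin{lemm}\label{lem-toric}
If $\mm$ is exceptional, the toric part of $B[\ell]_\mm$ at $\pp$ contains a non-zero $\TT[G_K]$-submodule. In particular $\mm$ is new.
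\end{lemm}

\begin{proof}
By Lemma~\ref{lem-char}\eqref{it-B}, $B$ and $J$ have the same toric part at $\pp$, so we may work in $J$. Since inertia acts unipotently, $\rho_\mm$ is unramified at $\pp$. Write $\rho_\mm(\Frob_\pp)=\varepsilon=\pm1$. Taking determinants gives $|\pp|\equiv1\bmod\ell$.

Suppose first that $\Jb[\mm]=0$. The module $J[\mm]$ is a non-empty direct sum of copies of $\rho_\mm$, so it is unramified at $\pp$ and embeds in the special fibre. Its image in $\Phi_\pp(J)$ is zero by Lemma~\ref{lem-char}\eqref{it-Phi}, and its image in $(\Jb)^2$ is zero by assumption. Thus $J[\mm]$ lies in the toric part.

Suppose now that $\Jb[\mm]\neq0$. We first show that $(\alpha^*,\beta^*)$ is injective on $(\Jb)^2[\ell]_\mm$. Otherwise its kernel contains a copy of $\rho_\mm$. By Lemma~\ref{lem-ramified}, it then contains a non-zero element $(\sigma-1)z$ with $\sigma\in I_\qq$. This element lies in the toric part at $\qq$, on which $(\alpha^*,\beta^*)$ is injective by Lemma~\ref{lem-char}\eqref{it-surj}. This is a contradiction. Therefore
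\[
W=\{\alpha^*z-\varepsilon\beta^*z\mid z\in\Jb[\mm]\}
\]
is a non-zero $\TT[G_K]$-submodule of $J[\mm]$. As $\Jb$ has good reduction at $\pp$, the module $W$ reduces into the identity component of the special fibre. On $\Jb[\mm]$ we have $V=|\pp|\Frob_\pp^{-1}=\varepsilon$. By Theorem~\ref{th-red}(2), the image of $\alpha^*z-\varepsilon\beta^*z$ in $(\Jb)^2$ is
\[
(z-\varepsilon Vz,\ Vz-\varepsilon z)=(0,0).
\]
So $W$ lies in the toric part.
\end{proof}

\begin{prop}\label{prop-exc}
If $\mm$ is exceptional, the kernel of every Jacquet--Langlands isogeny contains a copy of $\rho_\mm$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-morita} and duality, it suffices to show that no isogeny $J'\to B$ is prime to $\mm$. Suppose that one is, and put $N=N(B)$. Then $N(J')\simeq N$, so $M_\pp(B)\simeq N$ by \eqref{eq-key}. The inclusion of $M_\pp(B)$ in $T_\mm B$ therefore takes the form
\[
N\longrightarrow N\oplus N,\qquad n\longmapsto(r_1n,r_2n),
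\]
with $r_1,r_2$ in $R=\End_{\TT_\mm}(N)$. The ring $R$ is an order in $E_\mm$, so it is commutative.

This map is injective modulo $\ell$ because its cokernel is torsion-free. Since $N$ is a faithful $R$-module, every maximal ideal of $R$ kills a non-zero element of $N/\ell N$. So no maximal ideal contains both $r_1$ and $r_2$, that is, $r_1R+r_2R=R$.

Let $W_0\oplus W_0$ be a $\TT[G_K]$-submodule contained in $M_\pp(B)/\ell M_\pp(B)$. The map $(n_1,n_2)\mapsto r_2n_1-r_1n_2$ vanishes on it. Hence $r_1W_0=r_2W_0=0$, and so $W_0=0$. This contradicts Lemma~\ref{lem-toric}.
\end{proof}

\begin{theo}\label{th-local}
Let $\Sigma$ be a finite set of maximal ideals of $\TT$, each of which contains $p$ or is irreducible. There is a Jacquet--Langlands isogeny prime to every $\mm\in\Sigma$ if and only if no $\mm\in\Sigma$ is exceptional. In particular, there is one of degree prime to $p$.
\end{theo}

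\begin{proof}
The condition is necessary by Proposition~\ref{prop-exc}. It is sufficient by Propositions~\ref{prop-p} and~\ref{prop-nonexc} and Lemma~\ref{lem-approx}. For the last assertion, take for $\Sigma$ the set of all maximal ideals containing $p$.
\end{proof}

\begin{coro}\label{coro-false}
If $\TT$ has an exceptional ideal, Conjecture~\ref{conj-PW} fails at level $\pp\qq$. Moreover the degree of every Jacquet--Langlands isogeny is divisible by $\prod_\mm\#(\TT/\mm)^2$, where $\mm$ runs through the exceptional ideals.
\end{coro}

\begin{proof}
The cusps of $X_0(\nn)$ are $K$-rational because $\nn$ is square-free. So $G_K$ acts trivially on the image of the cuspidal divisor group, which therefore contains no copy of $\rho_\mm$. Both assertions now follow from Proposition~\ref{prop-exc}.
\end{proof}

\section{Existence of exceptional ideals}\label{sec-exc}

\subsection{Odd characteristic}

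In this subsection $q$ and $\deg\qq$ are odd. Let $Q$ be a generator of $\qq$, not necessarily monic. Put $L=K(\sqrt Q)$, with ring of integers $O_L=A[\sqrt Q]$. The place $\infty$ ramifies in $L$, so $\Pic(O_L)$ is the group of $\Fq$-points of the Jacobian of the curve $y^2=Q(T)$. Its order is odd, because $Q$ is irreducible of odd degree.

We obtain dihedral ideals modulo $2$ from the fixed points of an involution. This is an elementary case of the Brauer homomorphism method \cite{TV}; see \cite{KM} for such ideals over $\Q$.

\begin{prop}\label{prop-dihedral}
Let $\chi:\Pic(O_L)\to\overline{\F}_2^{\times}$ be a non-trivial character. There is a ring homomorphism $t_\chi:\TT\to\overline{\F}_2$ such that
\[
t_\chi(T_\fl)=\sum_{\fb\subset O_L,\ \mathrm N\fb=\fl}\chi(\fb).
\]
Its kernel $\mm$ is irreducible, and $\rho_\mm\otimes_{t_\chi}\overline{\F}_2\simeq\mathrm{Ind}_{G_L}^{G_K}\chi$.
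\end{prop}

\begin{proof}
Consider the order
\[
\cO=\F_{q^2}[T]\oplus\F_{q^2}[T]\varpi,\qquad\varpi^2=Q,\qquad\varpi\lambda=\lambda^q\varpi\quad(\lambda\in\F_{q^2}),
\]
in which $T$ is central. It is a maximal order in the quaternion algebra ramified at $\qq$ and $\infty$. Its unit group is $\F_{q^2}^\times$, and $\varpi\cO=\cO\varpi$ is its only integral ideal of reduced norm $\qq$. We identify $O_L$ with $A[\varpi]$.

By \cite{Gek91}, the set $S=S_\qq(1)$ is the set of classes of right ideals of $\cO$, and $T_\fl[I]$ is the sum of the classes of the $|\fl|+1$ right ideals $I'\subset I$ with $I/I'\simeq(A/\fl)^2$. The involution $w[I]=[I\varpi]$ commutes with the $T_\fl$. Put
\[
Y=\overline{\F}_2[S]/(1+w)\overline{\F}_2[S].
\]

Let $\fa$ be a non-zero ideal of $O_L$ and $I=\fa\cO$. Conjugation by $\varpi$ preserves $I$. It induces an involution on the set of the $I'$, and $[\varpi^{-1}I'\varpi]=w[I']$. The orbits of length two thus contribute zero in $Y$. A fixed $I'$ satisfies $\varpi I'=I'\varpi\subset I'$, so it is a left $O_L$-module. Locally at $\fl$, the $I'$ correspond to the lines in a free $O_L/\fl O_L$-module of rank one, and the $O_L$-stable lines correspond to the ideals $\fb$ of norm $\fl$. Hence the fixed $I'$ are exactly the ideals $\fa\fb\cO$, and
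\[
T_\fl[\fa\cO]=\sum_{\mathrm N\fb=\fl}[\fa\fb\cO]\quad\text{in }Y.
\]
So $y=\sum_{\fa\in\Pic(O_L)}\chi(\fa)^{-1}[\fa\cO]$ satisfies $T_\fl y=t_\chi(T_\fl)y$ in $Y$.

We show that $y\neq0$. As $w$ fixes $[\cO]$, the coefficient of $[\cO]$ is a well-defined linear form on $Y$. Suppose that $\fa\cO=x\cO$. Then $x^{-1}\varpi x$ lies in $\cO$ and has square $Q$, so it equals $\lambda\varpi$ with $\lambda\in\F_{q^2}^\times$ and $\lambda^{q+1}=1$. Writing $\lambda=\mu^{q-1}$, we get $x^{-1}\varpi x=\mu^{-1}\varpi\mu$. Thus $x\mu^{-1}$ commutes with $\varpi$ and lies in $L$. It follows that $\fa=\fa\cO\cap L=x\mu^{-1}O_L$ is principal. The coefficient of $[\cO]$ in $y$ is therefore $1$.

Hence the system of eigenvalues $t_\chi$ is in the support of $\Z[S]$. View $\chi$ as a character of $G_L$ by class field theory. Its conjugate is $\chi^{-1}$, which differs from $\chi$ since $\chi$ has odd order. So $\mathrm{Ind}\,\chi$ is irreducible. At $\Frob_\fl$ it has trace $t_\chi(T_\fl)$ and determinant $1=|\fl|$. In particular $t_\chi$ is not the system $1+|\fl|$ carried by $\Z[S]/\Z[S]^0$. It is therefore in the support of $\Z[S]^0=X_\qq(\Jb)$, and it factors through $\TT$. The last assertion follows from the theorems of Chebotarev and Brauer--Nesbitt.
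\end{proof}

\begin{theo}\label{th-odd}
Suppose that $\pp$ splits as $\PP\overline{\PP}$ in $O_L$, and let $h'$ be the index in $\Pic(O_L)$ of the subgroup generated by $\PP$. The degree of every Jacquet--Langlands isogeny is divisible by $2^{h'-1}$. If $h'>1$, Conjecture~\ref{conj-PW} fails at level $\pp\qq$.
\end{theo}

\begin{proof}
There are $h'-1$ non-trivial characters $\chi$ with $\chi(\PP)=1$. For each of them $\mathrm{Ind}\,\chi$ is trivial on $D_\pp$, so $\ker t_\chi$ is exceptional. They give $(h'-1)/2$ distinct homomorphisms $t_\chi$, one for each pair $\{\chi,\chi^{-1}\}$. A maximal ideal $\mm$ above $2$ is the kernel of exactly $[\TT/\mm:\F_2]$ homomorphisms $\TT\to\overline{\F}_2$. So the residue degrees of the exceptional ideals above $2$ add up to at least $(h'-1)/2$. We conclude by Corollary~\ref{coro-false}.
\end{proof}

We now choose $\qq$ so that $h'$ is large. If $\deg\pp=1$, we may assume $\pp=(T)$ after a translation. Let $r$ be a prime factor of the odd number $q^2+q+1$. Let $\zeta$ be a generator of $\F_{q^3}^\times$ and $P\in A$ its minimal polynomial.

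\begin{coro}\label{coro-odd}
Let $q$ be odd and $\pp=(T)$. For every $n\geq0$, the ideal $\qq=(P(T^{r^n}))$ is prime. For all large $n$, Conjecture~\ref{conj-PW} fails at level $\pp\qq$, and every Jacquet--Langlands isogeny $\varphi$ satisfies
\[
\log\deg\varphi\gg_q\frac{|\qq|^{1/2}}{(\deg\qq)^2}.
\]
\end{coro}

\begin{proof}
Put $m=r^n$. Since $r$ is odd and $\zeta$ is not an $r$-th power, $T^m-\zeta$ is irreducible over $\F_{q^3}$. So $P(T^m)$ is irreducible over $\Fq$, of odd degree $3m$. Put $c=P(0)$ and $Q=cP(T^m)$. Then $Q(0)=c^2$, so $\pp$ splits in $O_L$, with $\PP=(T,\sqrt Q-c)$.

The subring $O_0=\Fq[T^m,\sqrt Q]$ is the affine ring of the elliptic curve $y^2=cP(x)$, so $\#\Pic(O_0)\leq2q+1$. The ideal $(T^m,\sqrt Q-c)$ of $O_0$ generates $\PP^m$ in $O_L$. Hence the class of $\PP$ has order at most $(2q+1)m$.

Let $C$ be the smooth projective curve with function field $L$. Its genus is $g=(3m-1)/2$, and we put $h=\#\Pic(O_L)$. By Riemann--Roch, $C$ has $h(q^{g+1}-1)/(q-1)$ effective divisors of degree $2g$. Counting only the multiples of closed points and using Weil's bound, we get
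\[
h\,\frac{q^{g+1}-1}{q-1}\geq\frac{\#C(\F_{q^{2g}})}{2g}\geq\frac{q^{2g}-2gq^g}{2g}.
\]
Thus $h\gg q^g/g$ and $h'\gg_q q^g/m^2$. Since $|\qq|=q^{2g+1}$ and $\deg\qq=3m$, the result follows from Theorem~\ref{th-odd}.
\end{proof}

\subsection{Characteristic two}

In this subsection $q$ is even and $|\pp|$ is a square. Let $P$ be the monic generator of $\pp$. For $a_1,a_2,a_6\in A$ with $a_1\neq0$, consider the curve
\[
\mathcal E:\quad y^2+a_1xy+y=x^3+a_2x^2+a_6.
\]
Its discriminant and its $j$-invariant are
\[
\Delta=1+a_1^3+a_1^4(a_2+a_1^2a_6),\qquad j=a_1^{12}/\Delta.
\]

\begin{prop}\label{prop-even}
Suppose that $P$ divides $a_1$ and $a_2$, that $\deg a_2<2\deg a_1$ and $\deg a_6<6\deg a_1$, and that $\Delta$ is irreducible of degree prime to $3$. For $\qq=(\Delta)$, the ring $\TT$ has an exceptional ideal above $3$.
\end{prop}

\begin{proof}
The curve $\mathcal E$ has good reduction outside $\qq\infty$. It has multiplicative reduction at $\qq$ because $c_4=a_1^4$ is prime to $\Delta$. After replacing $(x,y)$ by $(a_1^2x,a_1^3y)$, it reduces at $\infty$ to the split nodal cubic $y^2+xy=x^3$. So $\mathcal E$ is a quotient of $J_0(\qq)$ \cite[Section~8]{GR}, and $\mathcal E[3]$ defines a maximal ideal $\mm$ of $\TT$.

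The poles of $j$ have orders $1$ and $12\deg a_1-\deg\Delta$, both prime to $3$. If $\mathcal E$ had a $3$-isogeny over $K$, the non-constant map $j$ would factor through the classical curve $X_0(3)$. This curve has a cusp of width $3$, so $j$ would have a pole of order divisible by $3$. Hence $\mathcal E[3]$ is irreducible. By Tate uniformization, $I_\qq$ acts on it through a non-trivial unipotent group. Its only stable line is defined over $\F_3$, so $\mathcal E[3]$ is absolutely irreducible.

Modulo $\pp$, the curve becomes $y^2+y=x^3+\overline{a_6}$, which is $y^2+y=x^3$ or its quadratic twist. The Frobenius of $y^2+y=x^3$ over $\F_2$ has square $-2$. Writing $|\pp|=4^s$, we find that $\Frob_\pp$ acts on $\mathcal E[3]$ as $\pm(-2)^s=\pm1$. Thus $\mm$ is exceptional.
\end{proof}

\begin{coro}\label{coro-even}
If $q$ is even and $|\pp|$ is a square, Conjecture~\ref{conj-PW} fails at level $\pp\qq$ for infinitely many $\qq$.
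\end{coro}

\begin{proof}
Take $a_1=P^k$ and $n=\deg a_1$. By Weil's bound for Dirichlet $L$-functions, the number of monic irreducible polynomials $\Delta$ of degree $12n-1$ with $\Delta\equiv1+a_1^3\bmod a_1^4P$ is
\[
\frac{q^{12n-1}}{(12n-1)\,\#(A/a_1^4P)^\times}+O(q^{6n}).
\]
The main term is at least $q^{8n-3}/12n$, so such a $\Delta$ exists for all large $k$. The polynomial $(\Delta-1-a_1^3)/a_1^4$ has degree $8n-1$ and is divisible by $P$. Euclidean division writes it as $a_2+a_1^2a_6$ with $\deg a_2<2n$, $P\mid a_2$ and $\deg a_6=6n-1$. We conclude by Proposition~\ref{prop-even} and Corollary~\ref{coro-false}.
\end{proof}

\section{Examples and open questions}\label{sec-ex}

The obstruction already appears at small levels.

\begin{exem}
Let $q=7$, $\pp=(T)$ and $\qq=(T^3+2)$. The elliptic curve $y^2=T^3+2$ has $9$ points over $\F_7$, and the point $(0,3)$ has order $3$. So $h'=3$ in Theorem~\ref{th-odd}, and Conjecture~\ref{conj-PW} fails at this level of degree $4$.
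\end{exem}

\begin{exem}
Let $q=2$ and $P=T^2+T+1$. Take $a_1=a_2=P$ and $a_6=0$, so that $\Delta=P^5+P^3+1$. The polynomial $X^5+X^3+1$ is irreducible over $\F_2$. If $\zeta\in\F_{32}$ is a root, then $1+\zeta$ has trace $1$, so $P-\zeta$ is irreducible over $\F_{32}$. Hence $\Delta$ is irreducible of degree $10$. By Proposition~\ref{prop-even}, the conjecture fails for $\pp=(P)$ and $\qq=(\Delta)$.
\end{exem}

On the other hand, there is no exceptional ideal when $|\pp|=2$, since its residue characteristic would divide $|\pp|-1$. There is none when $\deg\qq\leq2$ either, by Lemma~\ref{lem-ramified} with $\pp$ and $\qq$ exchanged. In these cases Theorem~\ref{th-local} gives isogenies prime to $p$ and to any finite set of irreducible ideals. We close with three questions.
\begin{itemize}
\item When there is no exceptional ideal, is some isogeny prime to all irreducible ideals at once? This is a global question on the $\TT$-module $\Hom_K(\Jn,J')$, and our local method does not decide it.
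\item What is the smallest possible kernel at an Eisenstein maximal ideal?
\item For fixed $\pp$, is there always a Jacquet--Langlands isogeny of degree at most $\exp(|\qq|^{1/2+o(1)})$?
\end{itemize}

\end{document}
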